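\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[british]{babel}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,linktocpage]{hyperref}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\BPI}{\mathsf{BPI}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dn}{{\downarrow}}
\DeclareMathOperator{\Aut}{Aut}
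\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\base}{base}

\begin{document}

\title[Orthonormal bases and the prime ideal theorem]{Orthonormal bases and the\\ Boolean prime ideal theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Boolean prime ideal theorem, even together with the principle of dependent choice, does not imply that every Hilbert space has an orthonormal basis. For each infinite cardinal $\kappa$, we construct a symmetric extension that satisfies the prime ideal theorem and dependent choice of length $\kappa$, and that contains a Hilbert space admitting no bounded linear injection into any space of the form $c_{0}(I)$. This space has neither a frame nor a Markushevich basis, and it is not an orthogonal sum of separable subspaces.
\end{abstract}

\subjclass[2020]{03E25, 03E35, 46C05, 46B26}
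\keywords{Orthonormal basis, Boolean prime ideal theorem, dependent choice, symmetric extension, unitary representation}

\maketitle

\tableofcontents

\section{Introduction}

Determining how much of the axiom of choice is needed for the basic theorems of functional analysis is a classical topic in the foundations of mathematics (see~\cite{Herrlich,HowardRubin,JechAC,Schechter}). Two weak choice principles cover a large part of the subject. The \emph{Boolean prime ideal theorem} ($\BPI$), which states that every non-trivial Boolean algebra has an ultrafilter, implies the theorems of Hahn--Banach and Banach--Alaoglu. The \emph{principle of dependent choice} ($\DC$) implies the Baire category theorem and justifies the usual arguments with sequences. Halpern and L\'evy~\cite{HalpernLevy} proved that $\BPI$ is strictly weaker than the axiom of choice over $\ZF$, and Pincus~\cite{Pincus} proved the same for $\BPI+\DC$.

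We are concerned with the theorem that every Hilbert space has an orthonormal basis, which is usually derived from Zorn's lemma. Its algebraic counterpart, the existence of bases in all vector spaces, is equivalent to the axiom of choice by a result of Blass~\cite{Blass}. Orthonormal bases also require some choice: Hilbert spaces without such a basis appear in the work of Brunner, Svozil and Baaz~\cite{BSB}, and in the systematic study by Blackadar, Farah and Karagila~\cite{BFK}. The standard example is an orthogonal sum of one-dimensional spaces, built from a sequence of pairs without a choice function. No example of this kind can exist under $\BPI$. Indeed, $\BPI$ implies that products of non-empty compact Hausdorff spaces are non-empty~\cite{LosRyll}, so one can select an ordered orthonormal basis in every member of a family of finite-dimensional Hilbert spaces.

This leaves the question whether $\BPI$, or at least $\BPI+\DC$, provides an orthonormal basis for every Hilbert space. We know of no earlier answer to either version. Both answers are negative.

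\begin{mainthm}[cf.~Corollary~\ref{corollary:consistency}]\label{theorem:a}
If $\ZF$ is consistent, then $\ZF+\BPI+\DC$ does not prove that every Hilbert space has an orthonormal basis.
\end{mainthm}

Longer sequences of dependent choices do not help. For an infinite well-ordered cardinal $\kappa$, the principle $\DC_{\kappa}$ reads as follows: if $S$ is a set and $R \subseteq S^{<\kappa} \times S$ is a relation with domain $S^{<\kappa}$, then there is $f \colon \kappa \to S$ such that $(f\vert_{\xi},f(\xi)) \in R$ for all $\xi < \kappa$. It implies $\DC_{\omega}$, which is equivalent to $\DC$. The assertion that $\DC_{\kappa}$ holds for all $\kappa$ is equivalent to the axiom of choice~\cite[Chapter~8]{JechAC}, so the amount of dependent choice in the next result is as large as possible.

\begin{mainthm}[cf.~Theorems~\ref{theorem:dc} and~\ref{theorem:bpi}, Corollary~\ref{corollary:no.basis}]\label{theorem:b}
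Let $\kappa$ be an infinite cardinal in a model of $\ZFC$. There is a symmetric extension with no new $\kappa$-sequences of ordinals which satisfies $\ZF+\BPI+\DC_{\kappa}$ and contains a Hilbert space $H$ with the following properties.
\begin{enumerate}
\item There is no bounded linear injection from $H$ into $c_{0}(I)$, for any set $I$.
\item $H$ has no orthonormal basis, no frame, and no Markushevich basis.
\item $H$ is not an orthogonal sum of separable subspaces.
\end{enumerate}
\end{mainthm}

In particular, $H$ does not embed into any Hilbert space that has an orthonormal basis. Moreover, Lindenstrauss's theorem~\cite{Lindenstrauss} that every reflexive Banach space injects into some $c_{0}(I)$ cannot be proved in $\ZF+\BPI+\DC$, even for Hilbert spaces.

The space $H$ comes from a unitary representation of the group $G$ that defines the symmetric extension. Every \emph{support} $F$ determines a subgroup of $G$, and hence a subspace $K_{F}$ of invariant vectors. We show that, for all sufficiently large $F$, each member of an orthonormal basis would have to belong to $K_{F}$ or be orthogonal to it. Our system of supports contains densely ordered chains along which the projections of a suitable unit vector onto the spaces $K_{F}$ move continuously. Such a vector is then orthogonal to the entire basis. The main work lies in proving $\BPI$ and $\DC_{\kappa}$ for a system with chains of this kind.

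Several ingredients have precedents. Obtaining an ultrafilter from a maximal symmetric filter goes back to Halpern~\cite{Halpern} and to Halpern and L\'evy~\cite{HalpernLevy}. Our use of large $\Delta$-systems of conditions follows Harrington's forcing proof of the Halpern--L\"auchli theorem (see~\cite{TodorcevicFarah}), a method adapted to $\BPI$ in symmetric extensions by Ransom~\cite{Ransom}; see also Stefanovi\'c~\cite{Stefanovic}. Reconciling $\BPI$ with $\DC$ through new objects that support sequences of old ones is an idea of Pincus~\cite{Pincus}, and moving a sequence of supports into a single support is the mechanism studied by Karagila and Schilhan~\cite{KaragilaSchilhan}. For the analysis of unitary representations through vectors fixed by pointwise stabilizers, compare Tsankov~\cite{Tsankov}. The proofs below assume only the basic theory of symmetric extensions and the $\Delta$-system lemma.

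Section~\ref{section:posets} constructs the homogeneous poset whose automorphism group is $G$. In Section~\ref{section:model} we define the model and describe the well-orderable subsets of the $G$-sets it contains. Dependent choice is verified in Section~\ref{section:dc}, and the prime ideal theorem in Section~\ref{section:bpi}. Section~\ref{section:hilbert} introduces the Hilbert space and completes the proofs of Theorems~\ref{theorem:a} and~\ref{theorem:b}. A combinatorial lemma is proved in Appendix~\ref{section:appendix}.

\smallskip

\textbf{Conventions.} Hilbert spaces are complex, although all arguments work equally over the reals. A subset of a Hilbert space is \emph{total} if no non-zero vector is orthogonal to it. An \emph{orthonormal basis} is a total orthonormal set; under $\DC$, this is the same as an orthonormal set with dense linear span. Unless stated otherwise, we work in a ground model $V$ of $\ZFC$.

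\section{Coherent posets}\label{section:posets}

From now on, we fix an infinite cardinal $\kappa$ and put
\[
\lambda_{0} \defeq 2^{\kappa}, \qquad \lambda_{n+1} \defeq \bigl(2^{\lambda_{n}}\bigr)^{+}, \qquad \lambda \defeq \sup\nolimits_{n<\omega} \lambda_{n} .
\]
For an element $x$ of a poset $X$, let $\dn x \defeq \{ y \in X \mid y \leq x \}$. A \emph{down-set} is a union of sets of this form. A \emph{support} is a finite, possibly empty, union of sets of this form. By an \emph{embedding} of posets we mean an injective map $e$ such that $e(\dn x) = \dn e(x)$ for all $x$, that is, an order isomorphism onto a down-set.

\begin{definition}
A poset $X$ is \emph{coherent} if, for all $x,y \in X$, the set $\dn x$ has cardinality at most $\kappa$ and the set $\dn x \cap \dn y$ is a support.
\end{definition}

In a coherent poset, supports are closed under binary unions and intersections, and every support contains at most $\kappa$ supports.

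\begin{remark}\label{remark:gluing}
\begin{enumerate}
\item\label{remark:gluing.1} If a family of embeddings, defined on down-sets of one poset and taking values in another, has a union which is an injective map, then this union is an embedding.
\item\label{remark:gluing.2} The union of a chain of coherent posets, each of which is a down-set in the larger ones, is coherent.
\item\label{remark:gluing.3} Let $(X_{i})_{i \in I}$ be a family of coherent posets. Suppose that any two of them either coincide as posets, or intersect in a set which is a support of both and on which their orders agree. Then the union of the orders makes $\bigcup_{i} X_{i}$ a poset in which every $X_{i}$ is a down-set. This poset is coherent, because for $x \in X_{i}$ and $y \in X_{j}$ the set $\dn x \cap \dn y = (\dn x \cap X_{j}) \cap \dn y$ is an intersection of two supports of $X_{j}$.
\end{enumerate}
\end{remark}

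The next lemma uses the standard globalization of a partial group action (cf.~\cite{KellendonkLawson}).

\begin{lem}\label{lemma:globalization}
Every coherent poset $X$ is a down-set of a coherent poset $Y$ such that all automorphisms of $X$, and all embeddings of supports of $X$ into $X$, extend to automorphisms of $Y$.
\end{lem}

\begin{proof}
Let $L$ be the free group on the set of maps to be extended. For $w \in L$, let $\overline{w}$ be the partial map on $X$ obtained by composing the letters of the reduced word $w$. By coherence, $\overline{w}$ is either an automorphism of $X$ or an isomorphism between two supports. Furthermore, $\overline{v} \circ \overline{w} \subseteq \overline{vw}$ and $\overline{w^{-1}} = \overline{w}^{\,-1}$ for all $v,w \in L$. Hence
\[
(v,x) \sim (w,y) \quad :\Longleftrightarrow \quad \overline{w^{-1}v}\,(x) = y
\]
defines an equivalence relation on $L \times X$. Let $Y$ be the quotient. Each set $\{ w \} \times X$ maps injectively into $Y$, and the resulting copies of $X$ satisfy the hypothesis of Remark~\ref{remark:gluing}\eqref{remark:gluing.3}. Thus $Y$ is a coherent poset, on which $L$ acts by automorphisms through left translation. We identify $X$ with the copy indexed by $1$. If $\phi$ is a generator of $L$ and $x \in \dom \phi$, then $(\phi,x) \sim (1,\phi(x))$, so the action of $\phi$ on $Y$ extends the map $\phi$.
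\end{proof}

\begin{prop}\label{proposition:poset}
There is a coherent poset $M$ with the following properties.
\begin{enumerate}
\item\label{poset.homogeneous} Every embedding of a support of $M$ into $M$ extends to an automorphism of~$M$.
\item\label{poset.extension} If $X$ is a coherent poset with $\lvert X \rvert \leq \lambda$, then every embedding of a support of $X$ into $M$ extends to an embedding of $X$ into $M$.
\item\label{poset.free} If $D \subseteq E$ and $F$ are supports of $M$, then there is $g \in \Aut(M)$ fixing $D$ pointwise such that $gE \cap F \subseteq D$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_{0}$ be a disjoint union of coherent posets of cardinality at most $\lambda$, one of each isomorphism type. Obtain $M_{n+1}$ from $M_{n}$ by Lemma~\ref{lemma:globalization}, and put $M \defeq \bigcup_{n<\omega} M_{n}$.

\eqref{poset.homogeneous} The domain and the image of the embedding are supports, so both lie in some $M_{n}$. The embedding extends to an automorphism of $M_{n+1}$, and then successively to automorphisms of all later stages.

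\eqref{poset.extension} Let $e \colon D \to M$ be the given embedding, and take any embedding $f \colon X \to M_{0}$. By~\eqref{poset.homogeneous}, there is $g \in \Aut(M)$ extending $e \circ (f\vert_{D})^{-1}$. Then $g \circ f$ extends $e$.

\eqref{poset.free} Glue a new copy of $E$ to $D \cup F$ along $D$. The result is coherent by Remark~\ref{remark:gluing}\eqref{remark:gluing.3}, and by~\eqref{poset.extension} it has an embedding into $M$ which is the identity on $D \cup F$. This gives an embedding of $E$ which is the identity on $D$ and whose image meets $F$ only within $D$. Now apply~\eqref{poset.homogeneous}.
\end{proof}

We fix such a poset $M$ and let $G \defeq \Aut(M)$. Henceforth, supports are supports of $M$ unless another poset is named. The pointwise stabilizer of a support $E$ is denoted by $\fix(E)$. An element $z$ of a $G$-set is \emph{supported by $E$} if it is fixed by $\fix(E)$. In that case, for an embedding $e \colon E \to M$, we put $ez \defeq gz$, where $g \in G$ is any extension of $e$. This does not depend on the choice of $g$, and $ez$ is supported by $eE$.

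\begin{lem}\label{lemma:intersection}
If an element $z$ of a $G$-set is supported by $E$ and by $F$, then it is supported by $E \cap F$.
\end{lem}

\begin{proof}
Let $D \defeq E \cap F$ and $g \in \fix(D)$. Choose $h \in \fix(D)$ such that $hE$ meets $E \cup F \cup gE$ only in $D$. By Remark~\ref{remark:gluing}\eqref{remark:gluing.1}, the map $h\vert_{E} \cup \mathrm{id}_{F}$ is an embedding. An automorphism extending it fixes $z$ and sends $z$ to $hz$. Thus $z = hz$, and $z$ is supported by $hE$. The same reasoning, applied to the embedding $g\vert_{E} \cup \mathrm{id}_{hE}$, gives $z = gz$.
\end{proof}

\section{The symmetric extension}\label{section:model}

In this section we define the model and collect its elementary properties. The forcing attaches a generic subset of $\kappa^{+}$ to each point of $M$. For a partial function $p$ from $M \times \kappa^{+}$ to $\{0,1\}$, let $\base(p)$ be the projection of $\dom p$ to $M$. For a support $E$, let $\PP_{E}$ be the set of all such $p$ with $\lvert p \rvert \leq \kappa$ and $\base(p) \subseteq E$. We order
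\[
\PP \, \defeq \, \bigcup \{ \PP_{E} \mid E \text{ a support} \}
\]
by reverse inclusion, and we write $p\vert_{E}$ for the restriction of $p$ to $E \times \kappa^{+}$. Finitely many conditions have a common extension precisely when their union is a function, and this union is then a condition. Each $\PP_{E}$ has cardinality at most $2^{\kappa}$ and is closed under unions of chains of at most $\kappa$ conditions.

The group $G$ acts on $\PP$ by $(gp)(ga,\xi) \defeq p(a,\xi)$, and hence on the $\PP$-names. The subgroups $\fix(E)$ generate a normal filter of subgroups. Let $\HS$ be the corresponding class of hereditarily symmetric names. For a $V$-generic filter $\Gamma \subseteq \PP$, put
\[
N \, \defeq \, \{ \dot{x}^{\Gamma} \mid \dot{x} \in \HS \} .
\]
We use $\Vdash$ for the forcing relation relativized to $N$. An element of $N$ is \emph{supported by $E$} if it has a name in $\HS$ that is supported by $E$. Canonical names for sets, pairs and sequences of given names are marked with a bullet.

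\begin{lem}[see, e.g.,~{\cite[Chapters~14 and~15]{Jech}}]\label{lemma:standard}
The following hold.
\begin{enumerate}
\item $N$ is a transitive model of $\ZF$ with $V \subseteq N \subseteq V[\Gamma]$.
\item If $\dot{x} \in \HS$ and $p \Vdash \phi(\dot{x})$, then $gp \Vdash \phi(g\dot{x})$ for every $g \in G$.
\item\label{standard.definable} A set which is definable in $N$ from elements of $V$ and parameters supported by $E$ is itself supported by $E$.
\end{enumerate}
\end{lem}

\begin{proof}
The first two assertions are in the cited chapters. For the third, take the set of all pairs $(p,\dot{y})$, with $\dot{y} \in \HS$ below a sufficiently large rank, such that $p$ forces $\dot{y}$ to belong to the set being defined. By the second assertion, this name is supported by $E$.
\end{proof}

\begin{lem}\label{lemma:restriction}
If $\dot{x} \in \HS$ is supported by $E$ and $p \Vdash \phi(\dot{x})$, then $p\vert_{E} \Vdash \phi(\dot{x})$.
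\end{lem}

\begin{proof}
Let $q \leq p\vert_{E}$. By Proposition~\ref{proposition:poset}\eqref{poset.free}, there is $g \in \fix(E)$ such that $\base(gp) \cap \base(q) \subseteq E$. Then $gp$ is compatible with $q$ and forces $\phi(\dot{x})$. So $q$ does not force $\neg\phi(\dot{x})$.
\end{proof}

\begin{cor}\label{corollary:sequences}
Every function in $N$ from $\kappa$ to a set in $V$ belongs to $V$. In particular, $N$ and $V$ have the same complex numbers.
\end{cor}

\begin{proof}
Suppose that $p$ forces $\dot{f} \in \HS$ to be such a function. Take a support $E$ for $\dot{f}$ with $p \in \PP_{E}$. By Lemma~\ref{lemma:restriction}, for each $\xi < \kappa$ the conditions in $\PP_{E}$ deciding $\dot{f}(\xi)$ are dense in $\PP_{E}$ below $p$. By the closure of $\PP_{E}$, a single extension of $p$ decides all values.
\end{proof}

Next we copy $G$-sets into $N$. Let $Z \in V$ be a $G$-set in which every element has a support, and let $Z_{E}$ denote the set of its elements supported by $E$. For $a \in M$ and for an embedding $e \colon E \to M$ of a support, define
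\[
\dot{c}_{a} \defeq \{ (p,\check{\xi}) \mid p(a,\xi) = 1 \}, \qquad \dot{e} \defeq \{ (\check{a},\dot{c}_{e(a)})^{\bullet} \mid a \in E \}^{\bullet} .
\]
The sets $\dot{c}_{a}^{\Gamma}$ are pairwise distinct by genericity, so $\dot{e}^{\Gamma}$ determines $e$. For $z \in Z$, let
\[
\dot{z} \, \defeq \, \{ (\dot{e},\check{w})^{\bullet} \mid E \text{ a support}, \ w \in Z_{E}, \ e \colon E \to M \text{ an embedding}, \ ew = z \}^{\bullet} ,
\]
and put $z^{\ast} \defeq \dot{z}^{\Gamma}$. Every $g \in G$ sends the name of $z$ to the name of $gz$, so $\dot{z} \in \HS$. The map $z \mapsto z^{\ast}$ is injective, because $z^{\ast}$ is non-empty and each of its elements determines $z$. For $A \subseteq Z$, we write $A^{\ast} \defeq \{ z^{\ast} \mid z \in A \}$.

\begin{remark}\label{remark:transfer}
The canonical names show that $Z^{\ast}$ belongs to $N$ and is supported by the empty set. The same holds for the copy of every $G$-invariant relation on $Z$, including relations with additional arguments in a set from $V$ on which $G$ acts trivially. For each support $E$, the bijection $Z_{E} \to Z_{E}^{\ast}$, $z \mapsto z^{\ast}$ belongs to $N$ and is supported by $E$.
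\end{remark}

\begin{lem}\label{lemma:small}
Let $S \in N$ be a subset of $Z^{\ast}$.
\begin{enumerate}
\item\label{small.1} If $S$ is supported by $E$ and $S \subseteq Z_{F}^{\ast}$ for some support $F$, then $S \subseteq Z_{E}^{\ast}$.
\item\label{small.2} $S$ is well-orderable in $N$ if and only if $S \subseteq Z_{F}^{\ast}$ for some support $F$.
\end{enumerate}
\end{lem}

\begin{proof}
\eqref{small.1} Let $\dot{S} \in \HS$ be a name for $S$ supported by $E$, and let $z^{\ast} \in S$. Choose $p \in \Gamma$ forcing
\[
\dot{z} \in \dot{S} \subseteq \{ \dot{w} \mid w \in Z_{F} \}^{\bullet} .
\]
Enlarging $F$, we may assume that it contains $E$ and $\base(p)$. Take $g \in \fix(E)$ with $gF \cap F = E$. Then $p \cup gp$ is a condition, and it forces $g\dot{z} \in \dot{S}$. It follows that $gz \in Z_{F}$. Since also $gz \in Z_{gF}$, Lemma~\ref{lemma:intersection} yields $gz \in Z_{E}$. As $g^{-1} \in \fix(E)$, we obtain $z = gz \in Z_{E}$.

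\eqref{small.2} Each $Z_{F}^{\ast}$ is well-orderable by Remark~\ref{remark:transfer}. Conversely, let $f \in N$ map an ordinal onto $S$, and let $F$ support $f$. Every singleton $\{ f(\xi) \}$ is supported by $F$ and satisfies the hypothesis of~\eqref{small.1}. Hence $S \subseteq Z_{F}^{\ast}$.
\end{proof}

\section{Dependent choice}\label{section:dc}

An increasing sequence of supports need not lie in a single support. However, it has an isomorphic copy that does, and this suffices for dependent choice.

\begin{thm}\label{theorem:dc}
The model $N$ satisfies $\DC_{\kappa}$.
\end{thm}

\begin{proof}
Suppose that $p$ forces $\dot{R} \subseteq \dot{S}^{<\kappa} \times \dot{S}$ to be a relation with domain $\dot{S}^{<\kappa}$, where $\dot{R},\dot{S} \in \HS$. Let $E$ support both names and contain $\base(p)$. A \emph{stage of length $\xi \leq \kappa$} consists of a support $F \supseteq E$, a condition $q \leq p$ in $\PP_{F}$, and names $\dot{y}_{\zeta} \in \HS$ $(\zeta < \xi)$ supported by $F$, such that
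\[
\forall \zeta < \xi \colon \qquad q \Vdash \bigl( \langle \dot{y}_{\iota} \mid \iota < \zeta \rangle^{\bullet}, \dot{y}_{\zeta} \bigr) \in \dot{R} .
\]
An embedding $F \to M$ which is the identity on $E$ carries a stage to a stage.

By recursion on $\eta \leq \kappa$, we construct stages $(F_{\eta},q_{\eta},(\dot{y}^{\eta}_{\zeta})_{\zeta<\eta})$ of length $\eta$ and a commuting system of embeddings $j_{\xi\eta} \colon F_{\xi} \to F_{\eta}$ $(\xi \leq \eta)$. These embeddings will be the identity on $E$ and satisfy
\[
j_{\xi\eta}q_{\xi} \subseteq q_{\eta}, \qquad j_{\xi\eta}\dot{y}^{\xi}_{\zeta} = \dot{y}^{\eta}_{\zeta} \qquad (\zeta < \xi \leq \eta) .
\]
We begin with $F_{0} \defeq E$ and $q_{0} \defeq p$.

Given the stage of length $\eta < \kappa$, the name $\dot{s} \defeq \langle \dot{y}^{\eta}_{\zeta} \mid \zeta < \eta \rangle^{\bullet}$ belongs to $\HS$. So there are $q_{\eta+1} \leq q_{\eta}$ and $\dot{y} \in \HS$ with $q_{\eta+1} \Vdash (\dot{s},\dot{y}) \in \dot{R}$. Append $\dot{y}$ to the sequence, choose a sufficiently large support $F_{\eta+1} \supseteq F_{\eta}$, and let $j_{\eta,\eta+1}$ be the inclusion.

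Now let $\eta \leq \kappa$ be a limit ordinal. The direct limit of the posets $F_{\xi}$ $(\xi < \eta)$ has cardinality at most $\kappa$ and is coherent by Remark~\ref{remark:gluing}\eqref{remark:gluing.2}. Adjoining a new greatest element gives another coherent poset $X$, in which the copy of $E$ is a support. By Proposition~\ref{proposition:poset}\eqref{poset.extension}, there is an embedding $X \to M$ which maps this copy identically onto $E$. Its image $F_{\eta}$ has a greatest element, so it is a support. Let $j_{\xi\eta}$ be the induced embeddings, and put
\[
q_{\eta} \defeq \bigcup\nolimits_{\xi<\eta} j_{\xi\eta}q_{\xi}, \qquad \dot{y}^{\eta}_{\zeta} \defeq j_{\zeta+1,\eta}\,\dot{y}^{\zeta+1}_{\zeta} \qquad (\zeta < \eta) .
\]
The union is increasing, so $q_{\eta} \in \PP_{F_{\eta}}$. The requirement for a given $\zeta < \eta$ is already forced by $j_{\zeta+1,\eta}q_{\zeta+1}$. Thus we have a stage of length $\eta$.

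Finally, $q_{\kappa} \leq p$ forces that $\langle \dot{y}^{\kappa}_{\zeta} \mid \zeta < \kappa \rangle^{\bullet} \in \HS$ witnesses the given instance of $\DC_{\kappa}$. The theorem follows by density.
\end{proof}

\section{The prime ideal theorem}\label{section:bpi}

This section is devoted to the following result.

\begin{thm}\label{theorem:bpi}
The model $N$ satisfies $\BPI$.
\end{thm}

The combinatorial input is a polarized form of the $\Delta$-system lemma. Statements of this kind are well known (cf.~\cite{TodorcevicFarah}); the version we need is proved in Appendix~\ref{section:appendix}.

\begin{lem}\label{lemma:delta}
Let $d < \omega$ and $\Lambda \defeq \lambda_{1} \times \dots \times \lambda_{d}$. Suppose that to each $\alpha \in \Lambda$ we assign a colour $c(\alpha)$ from a fixed set of cardinality at most $2^{\kappa}$, a $\{0,1\}$-valued function $f(\alpha)$ of cardinality at most $\kappa$, and a set $T(\alpha)$ of at most $\kappa$ ordinals. Then there are countably infinite sets $A_{l} \subseteq \lambda_{l}$ $(1 \leq l \leq d)$ such that, with $A \defeq A_{1} \times \dots \times A_{d}$,
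\begin{enumerate}
\item\label{delta.1} $c$ is constant on $A$,
\item\label{delta.2} $\bigcup_{\alpha \in A} f(\alpha)$ is a function,
\item\label{delta.3} $T(\alpha) \cap A_{l} \subseteq \{ \alpha_{l} \}$ for all $\alpha \in A$ and $1 \leq l \leq d$.
\end{enumerate}
\end{lem}

Let $B \in N$ be a non-trivial Boolean algebra. Choose names in $\HS$ for its underlying set and its operations, denote the former by $\dot{B}$, and let $p_{0} \in \Gamma$ force that they form a non-trivial Boolean algebra. Fix a support $D$ which supports these names and contains $\base(p_{0})$. The set
\[
W \, \defeq \, \{ \dot{b} \mid \exists q \in \PP \colon (q,\dot{b}) \in \dot{B} \}
\]
is $\fix(D)$-invariant and contains a name for every element of $B$.

A subset of a Boolean algebra is \emph{centred} if all of its finite meets are non-zero. Call $\Sigma \subseteq \PP \times W$ \emph{admissible} if it is $\fix(D)$-invariant, so that $\Sigma \in \HS$, and $p_{0}$ forces that $\Sigma$ is a centred subset of $\dot{B}$. The empty set is admissible, and so is the union of any chain of admissible sets. Using Zorn's lemma in $V$, we fix a maximal admissible set $\Sigma$. We shall show that $\Sigma^{\Gamma}$ is an ultrafilter.

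Let $\dot{b}_{0},\dot{b}_{1} \in W$, and let $p \leq p_{0}$ force that they are complementary elements of $\dot{B}$. Fix a support $E \supseteq D \cup \base(p)$ which supports both names. The following terminology refers to these data.

\begin{definition}\label{definition:good}
\begin{enumerate}
\item A \emph{pattern} is a finite set $\mathcal{D}$ of supports between $D$ and $E$ which contains $D$ and $E$ and is closed under intersections.
\item A family of embeddings $e_{1},\dots,e_{n} \colon E \to M$, where $n \geq 1$, is \emph{aligned} if all of them are the identity on $D$ and $e_{j}(a) = e_{k}(a')$ always implies $a = a'$. It is \emph{$\mathcal{D}$-aligned} if, in addition, all the sets
\[
E_{jk} \, \defeq \, \{ a \in E \mid e_{j}(a) = e_{k}(a) \}
\]
belong to the pattern $\mathcal{D}$.
\item Let $q \leq p$ belong to $\PP_{E}$, and let $i \in \{0,1\}$. The pair $(q,i)$ is \emph{$\mathcal{D}$-good} if, for every $\mathcal{D}$-aligned family $e_{1},\dots,e_{n}$,
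\begin{equation}\label{eq:good}
e_{1}q \cup \dots \cup e_{n}q \, \Vdash \, \Sigma \cup \{ e_{1}\dot{b}_{i},\dots,e_{n}\dot{b}_{i} \} \text{ is centred.}
\end{equation}
\end{enumerate}
\end{definition}

\begin{remark}\label{remark:good}
For an aligned family, the union on the left of~\eqref{eq:good} is always a condition. Moreover, $E_{jk} = e_{j}^{-1}(e_{j}E \cap e_{k}E)$ is a support, so every aligned family is $\mathcal{D}$-aligned for some pattern $\mathcal{D}$. There are at most $\kappa$ patterns, and any two are contained in a third. Goodness is preserved when $q$ is strengthened within $\PP_{E}$, and when $\mathcal{D}$ is replaced by a smaller pattern.
\end{remark}

We treat one pattern at a time. This is what makes infinite descending chains of supports harmless.

\begin{lem}\label{lemma:key}
For every pattern $\mathcal{D}$ and every $r \leq p$ in $\PP_{E}$, there are $q \leq r$ in $\PP_{E}$ and $i \in \{0,1\}$ such that $(q,i)$ is $\mathcal{D}$-good.
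\end{lem}

\begin{proof}
Enumerate $\mathcal{D} \setminus \{ D \}$ as $D_{1},\dots,D_{d}$, and let $\Lambda \defeq \lambda_{1} \times \dots \times \lambda_{d}$. For $a \in E$, let $D(a)$ be the least member of $\mathcal{D}$ containing $a$, and put $J(a) \defeq \{ l \mid D_{l} \subseteq D(a) \}$. For $\alpha,\beta \in \Lambda$, define
\[
E(\alpha,\beta) \, \defeq \, \{ a \in E \mid \forall l \in J(a) \colon \alpha_{l} = \beta_{l} \} .
\]
This set contains $D$, and it contains $D(a)$ whenever it contains $a$. So it is a union of members of $\mathcal{D}$, and hence a support. For fixed $a$, the condition $a \in E(\alpha,\beta)$ defines an equivalence relation on $\Lambda$. We may therefore take copies of $E$ indexed by $\Lambda$ and glue the copies $\alpha$ and $\beta$ along $E(\alpha,\beta)$. By Remark~\ref{remark:gluing}\eqref{remark:gluing.3}, the result is a coherent poset, and its cardinality is at most $\lambda$. Proposition~\ref{proposition:poset}\eqref{poset.extension} now provides embeddings $e_{\alpha} \colon E \to M$ $(\alpha \in \Lambda)$ which are the identity on $D$ and satisfy
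\begin{equation}\label{eq:grid}
e_{\alpha}(a) = e_{\beta}(a') \quad \Longleftrightarrow \quad a = a' \in E(\alpha,\beta) .
\end{equation}

Full generic extensions satisfy $\ZFC$. Hence there is a $\PP$-name $\dot{U}$, not necessarily symmetric, which $p_{0}$ forces to be an ultrafilter on $\dot{B}$ containing $\Sigma$. Statements about $\dot{U}$ refer to the ordinary forcing relation. For each $\alpha \in \Lambda$, the condition $e_{\alpha}r$ extends $p_{0}$ and forces $e_{\alpha}\dot{b}_{0}$ and $e_{\alpha}\dot{b}_{1}$ to be complementary. So we can choose $f(\alpha) \leq e_{\alpha}r$ in $\PP$ and $i(\alpha) \in \{0,1\}$ such that $f(\alpha)$ forces $e_{\alpha}\dot{b}_{i(\alpha)} \in \dot{U}$. Put
\[
c(\alpha) \, \defeq \, \bigl( e_{\alpha}^{-1}(f(\alpha)\vert_{e_{\alpha}E}), \, i(\alpha) \bigr) \, \in \, \PP_{E} \times \{0,1\} .
\]
For each $y \in \base(f(\alpha))$ which lies in $e_{\beta}E$ for some $\beta \in \Lambda$, choose one such $\beta$. Let $T(\alpha)$ be the set of all coordinates of the chosen tuples. Apply Lemma~\ref{lemma:delta} to obtain $A = A_{1} \times \dots \times A_{d}$, and let $(q,i)$ be the value of $c$ on $A$. Then $q \leq r$.

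We claim that
\begin{equation}\label{eq:free}
\forall \alpha,\gamma \in A \colon \qquad \base(f(\alpha)) \cap e_{\gamma}E \, \subseteq \, e_{\alpha}E .
\end{equation}
Indeed, suppose that $y = e_{\gamma}(a) \in \base(f(\alpha))$, and let $\beta$ be the tuple chosen for $y$. By~\eqref{eq:grid}, we have $\gamma_{l} = \beta_{l} \in T(\alpha) \cap A_{l}$ for every $l \in J(a)$. Lemma~\ref{lemma:delta}\eqref{delta.3} gives $\gamma_{l} = \alpha_{l}$ for these $l$, so $y = e_{\alpha}(a)$.

Now let $e_{1},\dots,e_{n}$ be any $\mathcal{D}$-aligned family. Since the sets $A_{l}$ are infinite, there are $\alpha^{1},\dots,\alpha^{n} \in A$ such that
\[
\alpha^{j}_{l} = \alpha^{k}_{l} \quad \Longleftrightarrow \quad e_{j}\vert_{D_{l}} = e_{k}\vert_{D_{l}}
\]
for all $j,k,l$. Thus $a \in E(\alpha^{j},\alpha^{k})$ holds if and only if $D(a) \subseteq E_{jk}$. As $E_{jk} \in \mathcal{D}$, this means that
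\begin{equation}\label{eq:match}
E(\alpha^{j},\alpha^{k}) \, = \, E_{jk} .
\end{equation}
By Lemma~\ref{lemma:delta}\eqref{delta.2}, the finite union $s \defeq \bigcup_{j} f(\alpha^{j})$ is a condition. It forces every $e_{\alpha^{j}}\dot{b}_{i}$ to belong to $\dot{U}$. Being centred is absolute between $N$ and $V[\Gamma]$, so
\[
s \, \Vdash \, \Sigma \cup \{ e_{\alpha^{1}}\dot{b}_{i},\dots,e_{\alpha^{n}}\dot{b}_{i} \} \text{ is centred.}
\]
All names in this statement are supported by $F \defeq \bigcup_{j} e_{\alpha^{j}}E$. By Lemma~\ref{lemma:restriction}, the statement is forced by $s\vert_{F}$, which equals $\bigcup_{j} e_{\alpha^{j}}q$ by~\eqref{eq:free}. Finally, \eqref{eq:grid} and~\eqref{eq:match} show that $e_{\alpha^{j}}(a) \mapsto e_{j}(a)$ is a well-defined injective map on $F$. It is an embedding by Remark~\ref{remark:gluing}\eqref{remark:gluing.1}, so it extends to some $g \in \fix(D)$. Applying $g$ gives~\eqref{eq:good}.
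\end{proof}

\begin{lem}\label{lemma:decision}
There are $q \leq p$ and $i \in \{0,1\}$ such that $(q,\dot{b}_{i}) \in \Sigma$.
\end{lem}

\begin{proof}
Choose distinct ordinals $\xi_{a} < \kappa^{+}$ $(a \in E)$ which do not occur in $\dom p$. Extend $p$ to $r \in \PP_{E}$ by setting, for $a,a' \in E$,
\begin{equation}\label{eq:separating}
r(a',\xi_{a}) \, \defeq \, \begin{cases} \, 1 & \text{if } a' = a, \\ \, 0 & \text{otherwise.} \end{cases}
\end{equation}
Starting from $r$, apply Lemma~\ref{lemma:key} to all patterns in turn, taking unions at limit steps and at the end. As there are at most $\kappa$ patterns, this yields $q \leq r$ in $\PP_{E}$ such that, for every pattern $\mathcal{D}$, one of the pairs $(q,0)$ and $(q,1)$ is $\mathcal{D}$-good. If each pair failed for some pattern, then both would fail for a pattern containing these two. So there is $i$ such that $(q,i)$ is good for all patterns.

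We show that
\[
\Sigma' \, \defeq \, \Sigma \cup \{ (gq,g\dot{b}_{i}) \mid g \in \fix(D) \}
\]
is admissible. It is $\fix(D)$-invariant, and $p_{0}$ forces it to be a subset of $\dot{B}$. Consider a generic filter containing $p_{0}$, and let $g_{1},\dots,g_{n} \in \fix(D)$ be such that all $g_{j}q$ belong to this filter. These conditions are compatible, so~\eqref{eq:separating} implies that $g_{j}a \neq g_{k}a'$ for distinct $a,a' \in E$. Thus the restrictions $g_{j}\vert_{E}$ form an aligned family. By Remark~\ref{remark:good} and~\eqref{eq:good}, the set named by $\Sigma$ remains centred after adding the values of $g_{1}\dot{b}_{i},\dots,g_{n}\dot{b}_{i}$. Hence $\Sigma'$ is admissible, and maximality gives $\Sigma' = \Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:bpi}]
Let $b \in B$. Choose names $\dot{b}_{0},\dot{b}_{1} \in W$ for $b$ and its complement, and a condition in $\Gamma$ below $p_{0}$ forcing them to be complementary. Lemma~\ref{lemma:decision} applies to every extension $p$ of this condition. By genericity, $b$ or its complement belongs to $\Sigma^{\Gamma}$. Since $\Sigma^{\Gamma} \in N$ is centred, it is an ultrafilter on $B$.
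\end{proof}

\section{A Hilbert space without a basis}\label{section:hilbert}

It remains to construct a suitable unitary representation of $G$. Let $C \defeq \Q \cap [0,1]$, and put $C_{t} \defeq \Q \cap [0,t]$ for $t \in C$. With the usual order, these are coherent posets. Let $Y$ be the set of all embeddings $y \colon C_{t} \to M$, where $t$ ranges over $C$. For $y,y' \in Y$, define
\[
k(y,y') \, \defeq \, \sup \{ s \in C \mid y \text{ and } y' \text{ are defined and agree on } C_{s} \} ,
\]
with $\sup \emptyset \defeq 0$. For each $r \in [0,1)$, the relation $k(y,y') > r$ is symmetric and transitive, so its indicator function is a positive semidefinite kernel on $Y$. Integrating over $r$ shows that $k$ is positive semidefinite. Hence there is, in $V$, a Hilbert space $K$ densely spanned by vectors $u_{y}$ $(y \in Y)$ with
\[
\langle u_{y},u_{y'} \rangle \, = \, k(y,y') .
\]
Since $k$ is $G$-invariant, the formula $gu_{y} \defeq u_{g \circ y}$ defines a unitary representation of $G$ on $K$. For a support $F$, let $K_{F}$ be the closed subspace of $\fix(F)$-invariant vectors. Note that $u_{y}$ is supported by the image of $y$.

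\begin{lem}\label{lemma:continuous}
Let $E$ be a support. There is a unit vector $u \in K$ which has a support and is orthogonal to every $b \in K$ with the following property:
\begin{equation}\label{eq:dichotomy}
\text{for every support } F \supseteq E, \qquad b \in K_{F} \quad \text{or} \quad b \perp K_{F} .
\end{equation}
\end{lem}

\begin{proof}
By Proposition~\ref{proposition:poset}, there is an embedding $x \colon C \to M$ whose image is disjoint from $E$. For $t \in C$, put
\[
F_{t} \defeq E \cup x(C_{t}), \qquad v_{t} \defeq u_{x\vert_{C_{t}}} \in K_{F_{t}} .
\]
Then $\langle v_{s},v_{t} \rangle = \min\{s,t\}$. In particular, $v_{0} = 0$, the vector $u \defeq v_{1}$ has norm one, and $\lVert v_{s}-v_{t} \rVert^{2} = \lvert s-t \rvert$.

We first show that
\begin{equation}\label{eq:projection}
\forall t \in C \colon \qquad u - v_{t} \, \perp \, K_{F_{t}} .
\end{equation}
By repeated use of Proposition~\ref{proposition:poset}\eqref{poset.free}, choose $g_{n} \in \fix(F_{t})$ $(n < \omega)$ such that $g_{m}F_{1} \cap g_{n}F_{1} = F_{t}$ whenever $m \neq n$. For such $m$ and $n$, we have $k(g_{m} \circ x,g_{n} \circ x) = t$, and therefore
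\[
\langle g_{m}(u-v_{t}), g_{n}(u-v_{t}) \rangle \, = \, t-t-t+t \, = \, 0 .
\]
So the vectors $g_{n}(u-v_{t})$ are pairwise orthogonal and have equal norm. Any $w \in K_{F_{t}}$ has the same inner product $\langle w,u-v_{t} \rangle$ with all of them. Bessel's inequality forces this number to vanish, which proves~\eqref{eq:projection}.

Now let $b$ satisfy~\eqref{eq:dichotomy}, and put $\psi(t) \defeq \langle b,v_{t} \rangle$. If $b \perp K_{F_{t}}$, then $\psi(t) = 0$. If $b \in K_{F_{t}}$, then $\psi(t) = \psi(1)$ by~\eqref{eq:projection}. Thus $\psi$ takes values in $\{ 0,\psi(1) \}$. Moreover, $\psi(0) = 0$ and
\[
\bigl\lvert \psi\bigl(\tfrac{j+1}{n}\bigr) - \psi\bigl(\tfrac{j}{n}\bigr) \bigr\rvert \, \leq \, \tfrac{\lVert b \rVert}{\sqrt{n}} \qquad (0 \leq j < n) .
\]
Consequently $\lvert \psi(1) \rvert \leq \lVert b \rVert/\sqrt{n}$ for every $n \geq 1$, that is, $\langle b,u \rangle = 0$.
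\end{proof}

Let $Z$ be the union of all the spaces $K_{F}$. This is a $G$-invariant linear subspace of $K$, and $Z_{F} = K_{F}$ for every support $F$. By Corollary~\ref{corollary:sequences} and Remark~\ref{remark:transfer}, the set
\[
H \, \defeq \, Z^{\ast} ,
\]
with the transferred operations, is a complex inner product space in $N$, supported by the empty set.

\begin{lem}\label{lemma:complete}
In $N$, the space $H$ is a Hilbert space, and each of its separable subsets is well-orderable.
\end{lem}

\begin{proof}
By Lemma~\ref{lemma:small}\eqref{small.2}, any sequence in $H$ that belongs to $N$ takes its values in a single $K_{F}^{\ast}$. By Remark~\ref{remark:transfer} and Corollary~\ref{corollary:sequences}, it is the copy of a sequence in $K_{F}$ that belongs to $V$. If it is a Cauchy sequence, it therefore converges in $K_{F}^{\ast}$. So $H$ and all the spaces $K_{F}^{\ast}$ are sequentially complete. As $N$ satisfies $\DC$, they are complete, also in the sense of Cauchy filters. A separable subset of $H$ lies in the closure of a countable set, hence in some $K_{F}^{\ast}$, and is thus well-orderable.
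\end{proof}

The following theorem contains all our assertions about $H$.

\begin{thm}\label{theorem:main}
The following holds in $N$. Let $\mathcal{S}$ be a set of well-orderable subsets of $H$ whose union is total. Then there is $v \in H$ such that
\[
\mathcal{S}_{v} \, \defeq \, \{ S \in \mathcal{S} \mid v \not\perp S \}
\]
is not well-orderable.
\end{thm}

\begin{proof}
Suppose that every $\mathcal{S}_{v}$ is well-orderable, and let $E$ support $\mathcal{S}$. Consider a support $F \supseteq E$ and a vector $w \in K_{F}$. We claim that
\begin{equation}\label{eq:local}
\bigcup \mathcal{S}_{w^{\ast}} \, \subseteq \, K_{F}^{\ast} .
\end{equation}
Choose in $N$ a map from an ordinal onto $\mathcal{S}_{w^{\ast}}$, and let $F'$ support this map. Each member of $\mathcal{S}_{w^{\ast}}$ is then supported by $F'$. Being well-orderable, it is contained in $K_{F'}^{\ast}$ by Lemma~\ref{lemma:small}. Hence $\bigcup \mathcal{S}_{w^{\ast}} \subseteq K_{F'}^{\ast}$. On the other hand, this union is definable from $H$, $\mathcal{S}$ and $w^{\ast}$, so it is supported by $F$ according to Lemma~\ref{lemma:standard}\eqref{standard.definable}. Now~\eqref{eq:local} follows from Lemma~\ref{lemma:small}\eqref{small.1}.

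Let $b \in Z$ with $b^{\ast} \in \bigcup \mathcal{S}$. If $F \supseteq E$ and $b$ is not orthogonal to some $w \in K_{F}$, then $b \in K_{F}$ by~\eqref{eq:local}. In other words, $b$ satisfies~\eqref{eq:dichotomy}. Let $u \in Z$ be the vector provided by Lemma~\ref{lemma:continuous}. Then $u^{\ast}$ is a unit vector of $H$ orthogonal to $\bigcup \mathcal{S}$, which contradicts totality.
\end{proof}

Recall that a family $(b_{i})_{i \in I}$ in a Hilbert space is a \emph{frame} if $v \mapsto (\langle b_{i},v \rangle)_{i \in I}$ is a bounded operator into $\ell^{2}(I)$ which is also bounded below; here the inner product is taken to be linear in $v$. A \emph{Markushevich basis} is a biorthogonal system $(x_{i},f_{i})_{i \in I}$ whose vectors $x_{i}$ span a dense subspace and whose functionals $f_{i}$ separate points.

\begin{cor}\label{corollary:no.basis}
The following hold in $N$.
\begin{enumerate}
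\item\label{no.basis.1} There is no bounded linear injection from $H$ into $c_{0}(I)$, for any set $I$.
\item\label{no.basis.2} $H$ has no orthonormal basis, no frame, and no Markushevich basis.
\item\label{no.basis.3} $H$ is not an orthogonal sum of separable subspaces.
\end{enumerate}
\end{cor}

\begin{proof}
We argue in $N$. By $\DC$, the Riesz representation theorem holds and countable unions of finite sets are countable.

\eqref{no.basis.1} Given such an injection, represent its coordinate functionals by vectors $b_{i} \in H$ $(i \in I)$. These form a total set, and each vector of $H$ is orthogonal to all but countably many of them. This contradicts Theorem~\ref{theorem:main} for $\mathcal{S} \defeq \{ \{ b_{i} \} \mid i \in I \}$.

\eqref{no.basis.2} An orthonormal basis or a frame yields a bounded linear injection into some $\ell^{2}(I)$, and hence into $c_{0}(I)$. A Markushevich basis yields the injective contraction $v \mapsto (f_{i}(v)/\lVert f_{i} \rVert)_{i \in I}$ into $\ell^{\infty}(I)$. It sends a dense subspace to finitely supported functions, so its range lies in $c_{0}(I)$. All three cases are excluded by~\eqref{no.basis.1}.

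\eqref{no.basis.3} The summands would be well-orderable by Lemma~\ref{lemma:complete}, their union would be total, and each vector would be orthogonal to all but countably many of them. Again, this contradicts Theorem~\ref{theorem:main}.
\end{proof}

Together with Corollary~\ref{corollary:sequences} and Theorems~\ref{theorem:dc} and~\ref{theorem:bpi}, this proves Theorem~\ref{theorem:b}.

\begin{cor}\label{corollary:consistency}
If $\ZF$ is consistent, then so is $\ZF+\BPI+\DC$ together with the existence of a Hilbert space without an orthonormal basis.
\end{cor}

\begin{proof}
The consistency of $\ZF$ implies that of $\ZFC$. Apply the construction with $\kappa = \omega$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lemma:delta}}\label{section:appendix}

We use the $\Delta$-system lemma in the following form (see~\cite[Chapter~II, Theorem~1.6]{Kunen}). If $\mu$ is an infinite cardinal and $\nu = (2^{\mu})^{+}$, then for every family $(R_{\xi})_{\xi<\nu}$ of sets of cardinality at most $\mu$ there are a set $R$, called the \emph{root}, and a set $I \subseteq \nu$ of cardinality $\nu$ such that $R_{\xi} \cap R_{\eta} = R$ for all distinct $\xi,\eta \in I$.

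\begin{proof}[Proof of Lemma~\ref{lemma:delta}]
We proceed by induction on $d$. For $d = 0$, the set $\Lambda$ is a singleton and there is nothing to prove. Let $d \geq 1$, put $\mu \defeq \lambda_{d-1}$, and write $\Lambda = \Lambda' \times \lambda_{d}$. For each $\xi < \lambda_{d}$, the sets
\[
R_{\xi} \defeq \bigcup\nolimits_{\beta \in \Lambda'} \dom f(\beta,\xi), \qquad Q_{\xi} \defeq \{ \xi \} \cup \bigcup\nolimits_{\beta \in \Lambda'} T(\beta,\xi)
\]
have cardinality at most $\mu$. Two applications of the $\Delta$-system lemma give a set $I \subseteq \lambda_{d}$ of cardinality $\lambda_{d}$ on which these families have roots $R$ and $Q$, respectively. Since $\lvert Q \rvert \leq \mu$, we may assume that $I \cap Q = \emptyset$. As $\xi$ varies, there are at most $2^{\mu}$ possibilities for the map
\[
\beta \, \longmapsto \, \bigl( c(\beta,\xi), \, f(\beta,\xi) \cap (R \times \{0,1\}) \bigr) \qquad (\beta \in \Lambda') .
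\]
So this map is the same for all $\xi$ in some countably infinite set $A_{d} \subseteq I$. For $\beta \in \Lambda'$, let $c'(\beta)$ be the common value of $c(\beta,\xi)$ for $\xi \in A_{d}$, and put
\[
f'(\beta) \defeq \bigcup\nolimits_{\xi \in A_{d}} f(\beta,\xi), \qquad T'(\beta) \defeq \bigcup\nolimits_{\xi \in A_{d}} T(\beta,\xi) .
\]
The functions in the first union have the same restriction to $R$, and their domains are disjoint outside $R$. Hence $f'(\beta)$ is a function. Both $f'(\beta)$ and $T'(\beta)$ have cardinality at most $\kappa$.

Apply the induction hypothesis to $c'$, $f'$ and $T'$ to obtain $A_{1},\dots,A_{d-1}$. This gives~\eqref{delta.1} and~\eqref{delta.2}, as well as~\eqref{delta.3} for $l < d$. For $l = d$, suppose that $\xi,\eta \in A_{d}$ are distinct and $\eta \in T(\beta,\xi)$. Then $\eta \in Q_{\xi} \cap Q_{\eta} = Q$, contrary to $I \cap Q = \emptyset$.
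\end{proof}

\begin{thebibliography}{99}

\bibitem{BFK} B.~Blackadar, I.~Farah, and A.~Karagila, \emph{Hilbert spaces without the countable axiom of choice}, arXiv:2304.09602.

\bibitem{Blass} A.~Blass, \emph{Existence of bases implies the axiom of choice}, in: Axiomatic Set Theory, Contemp. Math.~31, Amer. Math. Soc., 1984, pp.~31--33.

\bibitem{BSB} N.~Brunner, K.~Svozil, and M.~Baaz, \emph{The axiom of choice in quantum theory}, Math. Logic Quart.~\textbf{42} (1996), 319--340.

\bibitem{Halpern} J.~D.~Halpern, \emph{The independence of the axiom of choice from the Boolean prime ideal theorem}, Fund. Math.~\textbf{55} (1964), 57--66.

\bibitem{HalpernLevy} J.~D.~Halpern and A.~L\'evy, \emph{The Boolean prime ideal theorem does not imply the axiom of choice}, in: Axiomatic Set Theory, Proc. Sympos. Pure Math.~XIII, Part~I, Amer. Math. Soc., 1971, pp.~83--134.

\bibitem{Herrlich} H.~Herrlich, \emph{Axiom of Choice}, Lecture Notes in Math.~1876, Springer, 2006.

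\bibitem{HowardRubin} P.~Howard and J.~E.~Rubin, \emph{Consequences of the Axiom of Choice}, Math. Surveys Monogr.~59, Amer. Math. Soc., 1998.

\bibitem{JechAC} T.~Jech, \emph{The Axiom of Choice}, North-Holland, 1973.

\bibitem{Jech} T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{KaragilaSchilhan} A.~Karagila and J.~Schilhan, \emph{Geometric condition for dependent choice}, Acta Math. Hungar.~\textbf{172} (2024), 34--41.

\bibitem{KellendonkLawson} J.~Kellendonk and M.~V.~Lawson, \emph{Partial actions of groups}, Internat. J. Algebra Comput.~\textbf{14} (2004), 87--114.

\bibitem{Kunen} K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Lindenstrauss} J.~Lindenstrauss, \emph{On nonseparable reflexive Banach spaces}, Bull. Amer. Math. Soc.~\textbf{72} (1966), 967--970.

\bibitem{LosRyll} J.~\L o\'s and C.~Ryll-Nardzewski, \emph{Effectiveness of the representation theory for Boolean algebras}, Fund. Math.~\textbf{41} (1954), 49--56.

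\bibitem{Pincus} D.~Pincus, \emph{Adding dependent choice to the prime ideal theorem}, in: Logic Colloquium~76, North-Holland, 1977, pp.~547--565.

\bibitem{Ransom} B.~Ransom, \emph{On BPI in symmetric extensions, Part~1}, preprint, 2025.

\bibitem{Schechter} E.~Schechter, \emph{Handbook of Analysis and Its Foundations}, Academic Press, 1997.

\bibitem{Stefanovic} N.~Stefanovi\'c, \emph{Alternatives to the Halpern--L\"auchli theorem}, Ann. Pure Appl. Logic~\textbf{174} (2023).

\bibitem{TodorcevicFarah} S.~Todor\v{c}evi\'c and I.~Farah, \emph{Some Applications of the Method of Forcing}, Yenisei, Moscow, 1995.

\bibitem{Tsankov} T.~Tsankov, \emph{Unitary representations of oligomorphic groups}, Geom. Funct. Anal.~\textbf{22} (2012), 528--555.

\end{thebibliography}

\end{document}
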